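\documentclass[a4paper]{article}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Number of Models the Lasso Can Select and the Upper Bound
Problem for Centrally Symmetric Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the share of signed models of size $k$ that the Lasso is able to
select when the $n \times p$ regressor matrix is arbitrary. Up to absolute
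constants, and for all $2 \leq k \leq p$ and $0 \leq \alpha \leq 1/2$, we
determine the smallest $n$ for which some matrix leaves at most a share
$\alpha$ of these models inaccessible. We also show that if
$n \leq (3-\eps)k$ and $p/k$ is large, then only an exponentially small share
is accessible, whatever the matrix. These results give the order of magnitude
in the upper bound problem for centrally symmetric $n$-polytopes with many
vertices. Relative to the cyclic polytope, the maximal number of faces of
dimension $k-1$ is $1 - k^{-\Theta(n/k)}$ for $2 \leq k \leq cn$ and
$e^{-\Theta(n)}$ for $k \geq (1/3+\eps)n$. In particular, central symmetry
reduces the maximal number of facets by a factor exponential in the dimension.
\end{abstract}

\section{Introduction}
\label{sec:intro}

With more regressors than observations, the Lasso \citep{Tibshirani96} can
only select some of the possible models. \citet{EwaldSchneider20} characterize
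the models that occur for at least one response vector, the \emph{accessible}
ones, through the faces of a cube that are met by the row space of the
regressor matrix. \citet{SepehriHarris17} identify accessible sign patterns
with faces of the polytope spanned by the columns and their negatives; see
\citet{SchneiderTardivel22} for other penalties. By counting faces, Sepehri
and Harris obtain inconsistency of model selection once the model size $k$
exceeds half the sample size $n$. For Gaussian matrices with $p \gg n$
columns, most sign patterns are accessible once $n$ exceeds about
$2k\log(p/n)$ \citep{DonohoTanner09}. If \emph{every} pattern has to be
accessible, the best matrix needs a number of rows of order $k\log(ep/k)$
\citep{Donoho06,LinialNovik06,FoucartEtAl10}. These results leave open how
many patterns are accessible for the best matrix in general.

In convex geometry, this is the upper bound problem for centrally symmetric
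polytopes, surveyed by \citet{Novik19}. Among all $n$-polytopes with $N$
vertices, the cyclic polytope has the most faces of each dimension
\citep{McMullen70}, and centrally symmetric simplicial spheres match its face
numbers as $N \to \infty$ \citep{NovikZheng20}. For centrally symmetric
polytopes and $2 \leq k \leq n/2$, \citet{BarvinokNovik08} bound the number of
$(k-1)$-dimensional faces by $(1 - 2^{-n} + o(1))\binom{N}{k}$, while
\citet{BarvinokEtAl13} attain
$(1 - k^2 2^{-3n/(20k^22^k)})\binom{N}{k}$ for $k \geq 3$. We know of no
earlier general upper bound that improves on the factor $1 - 2^{-n}$ as
$N \to \infty$.

In this paper, we first determine the order of the smallest sample size at
which all but a share $\alpha$ of the signed models of size $k$ can be
accessible. The answer covers all values of $p$ and $\alpha$ and contains the
theorem of Linial and Novik as the case $\alpha = 0$. It implies that for large
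$p$, the smallest possible share of inaccessible models is $k^{-\Theta(n/k)}$
once $n/k$ exceeds a constant. The lower bound holds for every regressor
matrix, and the matching matrix has strongly correlated columns.

Second, we show that the barrier $n/2$ of Sepehri and Harris can be lowered to
$n/3$. Beyond that size, and for $p/k$ large, all but an exponentially small
share of the signed models are inaccessible for every matrix. This cannot be
seen by counting faces of spheres. Together, the two results determine the
order of the loss caused by central symmetry, except for faces whose dimension
lies between $cn$ and $n/3$.

Section~\ref{sec:setting} fixes notation and collects three lemmas.
Section~\ref{sec:size} gives the optimal sample size, and
Section~\ref{sec:large} treats large models. The consequences for polytopes
are drawn in Section~\ref{sec:polytopes}, and Section~\ref{sec:conclusion}
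concludes.

\section{Setting, Notation, and Basic Results}
\label{sec:setting}

Let $X \in \R^{n \times p}$ have columns $X_j$, and let $y \in \R^n$. A Lasso
solution is a minimizer of
$$
\|y - Xb\|^2 + 2\sum_{j=1}^p \lambda_j|b_j|
$$
over $b \in \R^p$, where all $\lambda_j > 0$. Replacing $X_j$ by
$X_j/\lambda_j$ absorbs the weights without changing any signs, so we take
$\lambda_j = 1$. We write $\|\cdot\|$ for the Euclidean norm, $I(\cdot\,;\cdot)$
for mutual information and $h(\cdot)$ for differential entropy. Logarithms are
natural.

A \emph{signed model} is a vector $d \in \{-1,0,1\}^p$. Its support is $\M(d)$
and its size is $|\M(d)|$. It is \emph{accessible} if some Lasso solution, for
some $y$, has sign vector $d$. The polytope
$P_X = \operatorname{conv}\{\pm X_1,\dots,\pm X_p\}$ is the unit ball of the
norm
$$
\|x\|_X = \min\{\|b\|_1 : Xb = x\} = \max\{z'x : \|X'z\|_\infty \leq 1\},
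\qquad x \in \col(X).
$$
The following criterion is known
\citep{EwaldSchneider20,SchneiderTardivel22}.

\begin{lemma} \label{lem:access}
For a signed model $d$ of size $k$, the following are equivalent.
\begin{enumerate}
\item[(i)] $d$ is accessible.
\item[(ii)] Some $z \in \R^n$ satisfies $\|X'z\|_\infty \leq 1$ and
$X_j'z = d_j$ for all $j \in \M(d)$.
\item[(iii)] $\|Xd\|_X = k$.
\end{enumerate}
In particular, setting entries of $d$ to zero preserves accessibility.
\end{lemma}

\begin{proof}
The optimality conditions say that $b$ is a Lasso solution if and only if
$z = y - Xb$ satisfies (ii) for $d = \sgn(b)$. Given such a $z$, take
$y = Xd + z$. The dual formula for $\|\cdot\|_X$ shows that (ii) and (iii) are
equivalent.
\end{proof}

We call $d$ \emph{strictly accessible} if $\ker(X) \cap \D(d) = \{0\}$, where
$$
\D(d) = \Big\{v \in \R^p : d'v + \sum_{j \notin \M(d)} |v_j| \leq 0\Big\}.
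$$
This means that every $\beta$ with sign vector $d$ is the unique solution of
basis pursuit, $\min\{\|b\|_1 : Xb = X\beta\}$, and it implies (iii). It is
preserved under small perturbations of $X$ and under deletion of columns
outside $\M(d)$. It also implies that the points $d_jX_j$, $j \in \M(d)$, are
linearly independent and span a face of $P_X$ containing no other $\pm X_j$.
Indeed, $Xd/k$ is a convex combination, with positive weights, of all the
points $\pm X_j$ in the smallest face containing it, and this representation
is unique.

Among the $2^k\binom{p}{k}$ signed models of size $k$, let $q_k(X)$ be the
share that is not accessible and $q_k^*(X) \geq q_k(X)$ the share that is not
strictly accessible. The next example shows why signs have to be counted.

\begin{example} \label{ex:moment}
Let $n = 2k+1$ and $X_j = (1,t_j,\dots,t_j^{2k})'$ with distinct real $t_j$.
For $|\M| = k$ and small $c > 0$, the coefficients of the polynomial
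$1 - c\prod_{j \in \M}(t - t_j)^2$ satisfy (ii) with all signs positive. So
every \emph{support} of size $k$ can be selected, for any $p$.
\end{example}

To pass to independent variables, draw $k$ indices from $\{1,\dots,p\}$ and
$k$ signs, all independently and uniformly. Let $\xi_1,\dots,\xi_k$ be the
corresponding signed columns, let $S_k = \xi_1 + \dots + \xi_k$, and let $R$ be
the number of draws whose index has occurred before.

\begin{lemma} \label{lem:sampling}
For every $r \geq 0$,
$$
P(\|S_k\|_X \geq k - 2r) \geq (1 - q_k(X))\,P(R \leq r).
$$
Moreover, $\E R \leq k^2/p$, and $P(R \geq s) \leq (ek^2/(sp))^s$ for integers
$s \geq 1$.
\end{lemma}

\begin{proof}
Discarding the repetitions leaves a signed model $d$ which, given $R$, is
uniform among those of size $k - R$. It can be extended to a uniform model of
size $k$, so it is accessible with conditional probability at least
$1 - q_k(X)$. In that case $\|S_k\|_X \geq \|Xd\|_X - R = k - 2R$. The bounds
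on $R$ hold because each draw is a repetition with conditional probability at
most $k/p$.
\end{proof}

Both of our impossibility results rest on resampling. A \emph{conditional
copy} of some variables given $V$ is drawn independently from their
conditional distribution given $V$, and is marked by a tilde.

\begin{lemma} \label{lem:resample}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with finitely many values, and put
$\xi = (\xi_1,\dots,\xi_m)$. Suppose that the law of $(\xi,V)$ is invariant
under permutations of $\xi_1,\dots,\xi_m$, and let $\tilde\xi$ be a conditional
copy given $V$. For $1 \leq \ell \leq m$ and a set $\mathcal{E}$, put
$$
P_0 = P\big((\xi_1,\dots,\xi_{m+\ell}) \in \mathcal{E}\big), \qquad
P_1 = P\big((\xi,\tilde\xi_1,\dots,\tilde\xi_\ell) \in \mathcal{E}\big).
$$
Then $P_1\log(1/P_0) \leq I(V;\xi)/\lfloor m/\ell\rfloor + \log 2$. The term
$\log 2$ can be dropped if $P_1 = 1$.
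\end{lemma}

\begin{proof}
The relative entropy between the laws of the two tuples is
$I(\xi;\tilde\xi_1,\dots,\tilde\xi_\ell)$. By data processing, it is at most
$I(V;\xi_1,\dots,\xi_\ell)$, and at least $P_1\log(1/P_0)$ minus the binary
entropy of $P_1$. There are $\lfloor m/\ell\rfloor$ disjoint blocks of length
$\ell$ in $\xi$. They all have the same mutual information with $V$, and by
independence these amounts sum to at most $I(V;\xi)$.
\end{proof}

\section{The Optimal Sample Size}
\label{sec:size}

For $2 \leq k \leq p$ and $0 \leq \alpha \leq 1/2$, put
$$
A = \log(ep/k), \qquad B = \log(1/\alpha), \qquad
\kappa = k\min\{1,A/B\}, \qquad \Lambda = \log(e+\kappa),
$$
with $B = \infty$ if $\alpha = 0$, and define
$$
n_0(k,p,\alpha) = k\left(1 + \frac{\min\{A,B\}}{\Lambda}\right).
$$

\begin{theorem} \label{thm:size}
There is an absolute constant $C$ such that the following holds.
\begin{enumerate}
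\item[(a)] If $X \in \R^{n \times p}$ satisfies $q_k(X) \leq \alpha$, then
$n \geq n_0(k,p,\alpha)/34$.
\item[(b)] If $n \geq C\,n_0(k,p,\alpha)$, then some $X \in \R^{n \times p}$
satisfies $q_k^*(X) \leq \alpha$.
\end{enumerate}
\end{theorem}

\begin{example}
The optimal sample size has the following orders.
$$
\begin{array}{ll}
\alpha = 0: & k\log(ep/k), \\[2pt]
\alpha = e^{-k},\ p \leq e^k: & k\log(ep/k)\big/\log\big(e+\log(ep/k)\big), \\[2pt]
\alpha = 1/p,\ p \geq k^2: & k\log p/\log k, \\[2pt]
\alpha \geq k/(ep): & k + k\log(1/\alpha)/\log k.
\end{array}
$$
In the last regime, the number of regressors plays no role.
\end{example}

\begin{remark}
Apply a uniformly random signed permutation to the columns of the matrix in
(b). Basis pursuit then recovers any fixed $k$-sparse vector with probability
at least $1-\alpha$. Conversely, a random matrix with this property has a
realization with $q_k \leq \alpha$. Hence $n_0$ is also the optimal sample size
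for basis pursuit over all random designs. By a small perturbation, the matrix
in (b) can be taken in general position, so that the Lasso solution is unique
for every $y$ \citep{Tibshirani13}. Its columns are nearly collinear, and we
make no claim about robustness to noise.
\end{remark}

\subsection{A Bound for Arbitrary Regressor Matrices}

For two summands, the next result is the volume bound of
\citet{BarvinokNovik08}. Its proof is modeled on the inequalities between
entropy and speed of symmetric random walks \citep[see][]{GouezelEtAl15}.

\begin{proposition} \label{prop:walk}
Let $\nu$ be a norm on a space of dimension at most $n$. Let the $\xi_i$ be
i.i.d., symmetric and finitely valued with $\nu(\xi_i) \leq 1$, and let $S_m$
denote their partial sums. For $1 \leq \ell \leq m$ and $r > 0$,
$$
P\big(\nu(S_{m+\ell}) < m - \ell + 2r\big) \geq
(1 + m/r)^{-n/\lfloor m/\ell\rfloor}.
$$
In particular, $P(\nu(S_k) < k) \geq k^{-n/(k-1)}$ for $k \geq 2$.
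\end{proposition}

\begin{proof}
Let $U$ be independent of the $\xi_i$ and uniform on the $\nu$-ball of radius
$r$. Then $V = S_m + U$ lies in the ball of radius $m+r$, so that
$$
I(V;\xi) = h(V) - h(U) \leq n\log(1 + m/r).
$$
Let $\tilde\xi$ be a conditional copy given $V$, with sum $\tilde S_m$. Almost
surely, both $S_m$ and $\tilde S_m$ are at distance less than $r$ from $V$.
Therefore
$$
\nu\Big(S_m - \sum_{i \leq \ell}\tilde\xi_i\Big) \leq \nu(S_m - \tilde S_m)
+ \nu\Big(\sum_{\ell < i \leq m}\tilde\xi_i\Big) < 2r + m - \ell .
$$
Apply Lemma~\ref{lem:resample} with $P_1 = 1$, and use the symmetry of the last
$\ell$ summands. The special case is $\ell = r = 1$ and $m = k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(a)]
Put $x = n/k$. Since $k$ hyperplanes through the origin divide $\R^n$ into at
most $2\sum_{i<n}\binom{k-1}{i}$ regions \citep{Cover65},
Lemma~\ref{lem:access}(ii) shows that fewer than half of the sign patterns on
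any support are accessible if $n < k/2$. Hence $x \geq 1/2$.

Fix an integer $1 \leq \ell \leq k/2$ and put $u = \log(2k/\ell) \geq \log 4$.
We use Proposition~\ref{prop:walk} with $m = k-\ell$ and $r = \ell/2$, noting
that $\lfloor m/\ell\rfloor \geq k/(3\ell)$. Together with
Lemma~\ref{lem:sampling}, it gives
$$
\alpha \geq P(\|S_k\|_X < k-\ell) - P(R > \ell/2)
\geq e^{-3\ell xu} - P(R > \ell/2).
$$
Suppose that $A \geq 16xu$. For $s = \lfloor \ell/2\rfloor + 1$, we have
$ek^2/(sp) \leq e^{u+2-A} \leq e^{3u-A} \leq e^{-10xu}$. Thus
$P(R > \ell/2) \leq e^{-5\ell xu}$. As $\ell xu \geq \log 2$, it follows that
$\alpha \geq \frac34 e^{-3\ell xu} \geq e^{-4\ell xu}$, that is,
$B \leq 4\ell xu$. Whether or not $A \geq 16xu$, we therefore have
$$
x \geq \frac{\min\{A,B/\ell\}}{16u}.
$$
Take $\ell = 1$ if $B < A$, and
$\ell = \min\{\lfloor B/A\rfloor,\lfloor k/2\rfloor\}$ otherwise. Then
$\min\{A,B/\ell\} = \min\{A,B\}$, and $2k/\ell \leq \max\{4\kappa,6\}$ gives
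$u \leq 2\Lambda$. So $\min\{A,B\}/\Lambda \leq 32x$, and $1 \leq 2x$ completes
the proof.
\end{proof}

\subsection{A Matrix Attaining the Bound}

We attach the columns to the points of a Cantor set. The vector $X'z$ in
Lemma~\ref{lem:access}(ii) will be a function on this set with a parabolic peak
at each selected point, as in the certificates used for super-resolution
\citep{CandesFernandez14,PoonEtAl23}. Unlike there, the selected points need
not be separated. Narrow peaks are available at all scales. They are costly,
but rarely needed. Clustered vertices also appear in \citet{BarvinokEtAl13}.

Fix integers $D \geq 46$ and $J \geq 1$, and put $\rho = 1/10$. Choose $2^D$
points $c$ in the unit ball of $\R^D$ with mutual distances at least $1/2$. (A
maximal such set is large enough, by volume.) Take $k$ rooted trees with levels
$0,\dots,J$, in which every node above level $J$ has one child for each $c$. A
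node counts as its own ancestor. Put $t_v = 0$ at the roots, and assign the
point $t_v + \rho^jc$ to the child $c$ of a node $v$ at level $j$. Let $B_v$ be
the ball with center $t_v$ and radius $2\rho^j$. The balls of the children of
$v$ lie in $B_v$, and their mutual distances are at least $\rho^j/10$.

For a node $v$ at level $j$, define $\psi_v : \R^D \to \R^{D+2}$ by
$$
\psi_v(t) = \rho^{3j}\big(1,\,u,\,\|u\|^2\big), \qquad
u = \frac{t - t_v}{2\rho^j}.
$$
Let $\Phi$ be the matrix with one block of $D+2$ rows for each node and one
column for each of the $k2^{DJ}$ leaves. Its block $(v,x)$ is $\psi_v(t_x)$ if
$v$ is an ancestor of the leaf $x$, and zero otherwise. The blocks belonging to
the leaves make $\Phi$ injective. Our regressor matrix is $X = G\Phi$, where
$G$ has $n$ rows and independent standard normal entries.

For a closed cone $\mathcal{K}$ and a standard normal vector $g$, put
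$w(\mathcal{K}) = \E\sup\{g'u : u \in \mathcal{K},\, \|u\| = 1\}$. The
inequality of \citet{Gordon88} shows that the mean of
$\min\{\|Gu\| : u \in \mathcal{K},\, \|u\| = 1\}$ is at least
$\sqrt n - 1 - w(\mathcal{K})$. By Gaussian concentration,
\begin{equation} \label{eqn:gordon}
P\big(\ker(G) \cap \mathcal{K} \neq \{0\}\big) \leq e^{-n/8}
\quad\text{if } n \geq 16 \text{ and } w(\mathcal{K})^2 \leq n/16.
\end{equation}
We bound the width through the distance to the polar cone, following
\citet{ChandrasekaranEtAl12}.

\begin{lemma} \label{lem:width}
Let $d$ be a signed model of size $k$ on the leaves. For $i \in \M(d)$, let
$v_i$ be the highest ancestor of $i$ that has no other element of $\M(d)$ below
it, and let $j_i$ be its level. For an absolute constant $C_1 \geq 1$,
$$
w(\Phi\D(d))^2 \leq C_1D\sum_{i \in \M(d)} 10^{6j_i}.
$$
\end{lemma}

\begin{proof}
Write $g = (g_v)$ in blocks and put $T_j = \sqrt{D+2} + \sqrt{2Dj}$. For $v$ at
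level $j$, let $\theta^0_v$ be the projection of $g_v$ onto the ball of radius
$T_j$. Gaussian concentration gives
$\E\|g_v - \theta_v^0\|^2 \leq 2e^{-Dj}$, so that
$$
\E\|g - \theta^0\|^2 \leq \sum_{j \geq 0} k2^{Dj}\cdot 2e^{-Dj} \leq 8k.
$$
For a leaf $x$, let $Q_x(t)$ be the sum of $(\theta_v^0)'\psi_v(t)$ over its
ancestors $v$. This is a linear combination of $1$, the coordinates of $t$ and
$\|t\|^2$, and $(\Phi'\theta^0)_x = Q_x(t_x)$.

Let $v$ and $\bar v$ be ancestors of the same leaf, at levels $j$ and $l$, and
let $t \in B_v$. The local coordinate $u$ in $\psi_{\bar v}(t)$ has norm at
most $1$ if $l \leq j$, and at most $2\rho^{j-l}$ if $l > j$. Hence
$$
|(\theta^0_{\bar v})'\psi_{\bar v}(t)| \leq 7T_l\,\rho^{l + 2\min\{j,l\}}.
$$
Put $H = 7\sum_{l \geq 0}T_l\rho^l$, which is at most a constant times
$\sqrt D$. Then $|Q_x| \leq H$ on the ball of every ancestor of $x$. If the
leaves $x$ and $i$ have their last common ancestor at level $j$, only the
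levels $l > j$ contribute to $Q_x - Q_i$, and so
\begin{equation} \label{eqn:quadratic}
|Q_x(t_x) - Q_i(t_x)| \leq 2H\rho^{2j} \leq 200H\|t_x - t_i\|^2.
\end{equation}

Put $\tau = 3200H$. For $i \in \M(d)$, define
$$
s_i(t) = \frac{\|t - t_i\|^2}{16\rho^{2j_i}}, \qquad
F_i(t) = d_i\tau(1 - s_i(t)) - Q_i(t).
$$
On $B_{v_i}$, we have $0 \leq s_i \leq 1$ and $|F_i| \leq 2\tau$. If a function
$a_0 + a_1'u + a_2\|u\|^2$ is bounded by $M$ on the unit ball, then
$|a_0| \leq M$, $\|a_1\| \leq M$ and $|a_2| \leq 2M$. Therefore
$F_i = f_i'\psi_{v_i}$ with $\|f_i\|^2 \leq 24\tau^2 10^{6j_i}$. Obtain
$\theta$ from $\theta^0$ by adding $f_i$ to block $v_i$ for each
$i \in \M(d)$.

The subtrees below the nodes $v_i$ are disjoint. For a leaf $x$ outside of
them, $|(\Phi'\theta)_x| \leq H \leq \tau$. For $x$ below $v_i$,
\eqref{eqn:quadratic} gives
$$
\big|(\Phi'\theta)_x - d_i\tau(1 - s_i(t_x))\big| \leq \tau s_i(t_x).
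$$
Thus $\|\Phi'\theta\|_\infty \leq \tau$, and $(\Phi'\theta)_i = \tau d_i$ on
$\M(d)$. It follows that $\theta'u \leq 0$ for all $u \in \Phi\D(d)$, so that
$g'u \leq \|g - \theta\|$ for all unit vectors in this cone. Consequently,
\[
w(\Phi\D(d))^2 \leq \E\|g - \theta\|^2
\leq 16k + 48\tau^2\sum_{i \in \M(d)} 10^{6j_i}. \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:design}
Put $\Gamma = 2^{21}$ and $\ell = \max\{1,k\Gamma^{-J}\}$. There is an absolute
constant $C_2$ such that, for $n \geq C_2Dk$ and $k \leq p \leq k2^{DJ}$, some
$X \in \R^{n \times p}$ satisfies
$$
q_k^*(X) \leq \exp\big(-D\ell\log(ek/\ell)/100\big).
$$
\end{proposition}

\begin{proof}
Keeping a random subset of the columns does not increase $q_k^*$ on average, so
we may assume $p = k2^{DJ}$. Draw the support of $d$ leaf by leaf, without
replacement. For $1 \leq j < J$, let $N_j$ count the draws that share their
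ancestor at level $j$ with an earlier draw. Given the past, a draw does so with
probability at most $2^{-Dj}$. Put $\ell_j = \max\{1,k\Gamma^{-j}\}$ and
$s = \lfloor k\Gamma^{-j}\rfloor + 1 \geq \ell_j$. Since $D \geq 46$,
$$
P(N_j > k\Gamma^{-j}) \leq \binom{k}{s}2^{-Djs} \leq
\big(e\Gamma^j2^{-Dj}\big)^s \leq 2^{-Dj\ell_j/2}.
$$
We have $\log(ek/\ell_j) \leq 16j$ and $\ell_j \geq \ell$, and
$t \mapsto t\log(ek/t)$ increases on $(0,k]$. Hence
$j\ell_j \geq j/2 + \ell\log(ek/\ell)/32$. Summing over $j$, the probability
that $N_j > k\Gamma^{-j}$ for some $j$ is at most half of the claimed bound.

Consider a support for which this does not happen. At most $2N_j$ of its
elements have $j_i > j$, so that
$$
\sum_i 10^{6j_i} \leq 10^6k + \sum_{j \geq 1} 2k\Gamma^{-j}10^{6(j+1)}
\leq 3\cdot 10^6k.
$$
Take $C_2 = 48 \cdot 10^6C_1$. By Lemma~\ref{lem:width}, \eqref{eqn:gordon} and
the injectivity of $\Phi$, the model $d$ is strictly accessible for $G\Phi$
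except with probability $e^{-n/8}$. As $\ell\log(ek/\ell) \leq k$, this is also
at most half of the claimed bound. So the bound holds for $\E q_k^*(G\Phi)$,
and hence for some realization of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(b)]
It suffices to apply Proposition~\ref{prop:design} with $D$ bounded by a
constant times $1 + \min\{A,B\}/\Lambda$.

If $B \leq A$, then $\Lambda = \log(e+k) \leq \log(ek)$. Take any integer
$D \geq \max\{46,100B/\Lambda\}$ and $J$ so large that $p \leq k2^{DJ}$. Since
$\ell\log(ek/\ell) \geq \log(ek)$, we obtain $q_k^*(X) \leq e^{-B}$.

Now let $B > A$. There are fewer than $e^{2kA}$ signed models of size $k$, so
$q_k^*(X) \leq e^{-2kA}$ forces $q_k^*(X) = 0$. Lowering $B$ to $2kA$ does not
increase $A/\Lambda$. We may therefore assume $B \leq 2kA$, that is,
$\kappa = kA/B \geq 1/2$. Take
$$
J = \max\{1,\lfloor\log_\Gamma\kappa\rfloor\}, \qquad
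D = \max\{46,\lceil 200\,\Gamma A/\Lambda\rceil\}.
$$
Then $\Lambda \leq \log(e + \Gamma^{J+1}) \leq 30J$, which gives
$DJ\log 2 \geq A$ and hence $p \leq k2^{DJ}$. With
$\bar\kappa = \max\{\kappa,\Gamma\} \leq 2\Gamma\kappa$, we have
$\ell \geq k/\bar\kappa$, and so
$$
\ell\log(ek/\ell) \geq \frac{k}{\bar\kappa}\log(e\bar\kappa)
\geq \frac{B\Lambda}{2\Gamma A}.
$$
Again $q_k^*(X) \leq e^{-B} = \alpha$.
\end{proof}

\section{Large Models}
\label{sec:large}

In Example~\ref{ex:moment}, $2k+1$ observations make all supports of size $k$
accessible. We now show that no matrix comes close to this for signed models.

\begin{theorem} \label{thm:large}
For every $\eps \in (0,1]$ there is an $\eta > 0$ with the following property.
If $k \geq 8/\eps$, $n \leq (3-\eps)k$ and $p \geq 8k/\eta$, then every
$X \in \R^{n \times p}$ satisfies
$$
1 - q_k(X) \leq 2e^{-\eta^2k/8}.
$$
\end{theorem}

The theorem follows from a statement about arbitrary normed spaces.

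\begin{proposition} \label{prop:three}
For every $\eps \in (0,1]$ there is an $\eta > 0$ such that, in the setting of
Proposition~\ref{prop:walk} with $k \geq 8/\eps$ and $n \leq (3-\eps)k$,
$$
\E\nu(S_k) \leq (1-\eta)k \qquad\text{and}\qquad
P\big(\nu(S_k) \geq (1-\eta/2)k\big) \leq e^{-\eta^2k/8}.
$$
\end{proposition}

The proof takes a central approximate dual vector of the sum and considers the
probability that its value at a new summand is within about $a$ of one.
Symmetry forces this probability to be at most about $a$, whereas an entropy
estimate makes it at least about $a^{(n-k)/(2k)}$. The square root comes from
the parametrization of \citet{Minty62}, as in the covering argument of
\citet{Dudley74}. Flatness of the faces accounts for $n-k$ in place of $n$.

\begin{proof}
The second assertion follows from the first by the bounded differences
inequality. For the first, we may assume that the values of $\xi_1$ span
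$\R^n$, with $n \geq 1$, and choose coordinates in which
$\E\xi_1\xi_1' = I_n/k$. Let $K$ be the dual unit ball. Every $z \in K$
satisfies $\|z\|^2 = k\E(z'\xi_1)^2 \leq k$.

Put $\delta = \eps/8$. Let $\gamma$ be large, depending only on $\eps$, and put
$\eta = 1/\gamma$. Below, $C_\eps$ denotes constants that depend on $\eps$ but
not on $\gamma$. Suppose that $\E\nu(S_k) > (1-\eta)k$. Since $m - \nu(S_m)$ is
nondecreasing in $m$,
\begin{equation} \label{eqn:deficit}
\E[m - \nu(S_m)] \leq k/\gamma \qquad\text{for all } m \leq k.
\end{equation}
For $x \in \R^n$, let $Z(x)$ be the average of $e^{\gamma z'x}$ over $z \in K$.
Let $\pi_x$ be the probability measure on $K$ with density proportional to
$e^{\gamma z'x}$, and let $\bar z(x)$ be its mean. We need two standard
estimates \citep[for the second, see][]{KalaiVempala06}:
\begin{equation} \label{eqn:gibbs}
\log Z(x) \geq (\gamma - 2)\nu(x) - n\log\gamma, \qquad
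\nu(x) - \bar z(x)'x \leq n/\gamma.
\end{equation}
To see them, let $z_*$ maximize $z'x$ over $K$. For the first, restrict the
average to $(1 - 1/\gamma)z_* + K/\gamma$. The second says that the logarithmic
derivative in $\gamma$ of $\int_{\gamma(K - z_*)}e^{z'x}dz$ is non-negative,
which holds because the domain grows with $\gamma$.

\medskip\noindent
\emph{Step 1: an upper bound from symmetry.} Put
$\varphi_m = \gamma m - \E\log Z(S_m)$. This sequence starts at zero and is
nondecreasing, and $\varphi_k \leq 6k\log\gamma$ by \eqref{eqn:deficit} and
\eqref{eqn:gibbs}. Hence there is an $m$ with $(1-\delta)k \leq m < k$ and
$$
\varphi_{m+1} - \varphi_m \leq 12\delta^{-1}\log\gamma.
$$
Fix this $m$, and write $\xi = (\xi_1,\dots,\xi_m)$ and $\bar z = \bar z(S_m)$.
Put $Y(z) = 1 - z'\xi_{m+1} \in [0,2]$. Replacing $\xi_{m+1}$ by its negative
shows that
$$
\varphi_{m+1} - \varphi_m =
\E\Big[-\log\int e^{-\gamma(2 - Y(z))}\,\pi_{S_m}(dz)\Big],
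$$
where the quantity in brackets is non-negative.

Under $\pi_{S_m}$, the variable $Y$ is log-concave with mean
$\mu = 1 - \bar z'\xi_{m+1}$. Its survival function $F(t) = \pi_{S_m}(Y \geq t)$
is log-concave with $F(0) = 1$, so that $\mu \geq \int_0^1F(1)^t\,dt$. If
$\mu \leq 1/2$, then $F(1) \leq 1/2$ by Markov's inequality, and it follows that
$F(1) \leq e^{-1/(2\mu)}$. Put $L = 20/\delta$. On the event
$\mu \leq L/\gamma$, the integral above is at most
$e^{-\gamma} + e^{-\gamma/(2L)} \leq e^{-\gamma/(4L)}$. Therefore
\begin{equation} \label{eqn:rare}
P_0 := P\big(1 - \bar z'\xi_{m+1} \leq L/\gamma\big) \leq
C_\eps\,\frac{\log\gamma}{\gamma}.
\end{equation}

\medskip\noindent
\emph{Step 2: resampling.} Let $w_1,\dots,w_m$ be uniform on $[1,2]$ and let
$g$ be standard normal in $\R^n$, all independent of each other and of $\xi$.
Put
$$
x = \sum_{i \leq m}w_i\xi_i, \qquad V = x + \bar z + g/\sqrt\gamma.
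$$
Take a conditional copy $(\tilde\xi,\tilde w,\tilde g)$ given $V$, and let
$\tilde x$ and $\tilde z$ be the corresponding values of $x$ and $\bar z$.
Since $(x - \tilde x) + (\bar z - \tilde z) = (\tilde g - g)/\sqrt\gamma$, and
$4a'b \leq \|a+b\|^2$ for all vectors $a$ and $b$,
$$
\E(x - \tilde x)'(\bar z - \tilde z) \leq
\frac{\E\|g - \tilde g\|^2}{4\gamma} \leq \frac{3k}{\gamma}.
$$
The two copies are exchangeable, so the left-hand side equals
$$
2\E\sum_{i \leq m}\tilde w_i(1 - \bar z'\tilde\xi_i)
- 2\E\sum_{i \leq m}w_i(1 - \bar z'\xi_i).
$$
All summands are non-negative. By \eqref{eqn:deficit} and \eqref{eqn:gibbs},
the second sum has mean at most $2\E(m - \bar z'S_m) \leq 8k/\gamma$. Hence the
first has mean at most $10k/\gamma$. Using $\tilde w_i \geq 1$, $m \geq k/2$
and symmetry in $i$, we get $\E(1 - \bar z'\tilde\xi_1) \leq 20/\gamma$. Thus
$1 - \bar z'\tilde\xi_1 \leq L/\gamma$ with probability at least $1-\delta$, and
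Lemma~\ref{lem:resample} with $\ell = 1$ gives
\begin{equation} \label{eqn:frequent}
(1-\delta)\log(1/P_0) \leq I(V;\xi)/m + \log 2.
\end{equation}

\medskip\noindent
\emph{Step 3: the information in $V$.} By the chain rule,
$I(V;\xi) = I(V;\xi,w) - I(V;w\,|\,\xi)$. We have $\E\|x\|^2 \leq 4n$, and hence
$\E\|V\|^2 \leq 29k$. Comparison with the entropy of a normal distribution
yields
$$
I(V;\xi,w) = h(V) - h(g/\sqrt\gamma) \leq
\frac n2\log\frac{29k\gamma}{n} \leq \frac n2\log\gamma + 6k.
$$
Let $\Xi$ be the $n \times m$ matrix with columns $\xi_i$. Let $\Pi$ project
onto the span of the eigenvectors of $\Xi'\Xi$ with eigenvalues below
$\delta/4$, and let $r$ be its rank. For $s \in \{-1,1\}^m$, choose $z \in K$
with $z'\Xi s = \nu(\Xi s)$. The numbers $1 - s_iz'\xi_i$ lie in $[0,2]$ and sum
to $m - \nu(\Xi s)$, so $\|\Xi'z - s\|^2 \leq 2(m - \nu(\Xi s))$. Therefore
$$
\|\Pi s\|^2 \leq 2\|\Pi\Xi'z\|^2 + 2\|\Xi'z - s\|^2 \leq
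\delta k/2 + 4(m - \nu(\Xi s)).
$$
The average of the left-hand side over $s$ is $r$. By symmetry of the $\xi_i$
and \eqref{eqn:deficit}, we obtain $\E r \leq \delta k$ once
$\gamma \geq 8/\delta$.

Given $\xi$, observing $V$ amounts to observing $\Xi w + g/\sqrt\gamma$. In an
orthonormal eigenbasis of $\Xi'\Xi$, this determines $m - r$ coordinates of $w$
up to normal errors with variance at most $4/(\delta\gamma)$. Each of the other
coordinates has variance $1/12$. Since $h(w) = 0$, subadditivity of entropy
gives
$$
I(V;w\,|\,\xi) = -h(w\,|\,V,\xi) \geq \frac{m - \delta k}{2}\log\gamma - C_\eps k.
$$
Finally, $n - m + \delta k \leq (2 - \eps + 2\delta)k = 2(1 - 3\delta)k$, so that
$$
\frac{I(V;\xi)}{m} \leq \frac{1 - 3\delta}{1-\delta}\log\gamma + C_\eps.
$$
Combining this with \eqref{eqn:rare} and \eqref{eqn:frequent}, we arrive at
$$
(1-\delta)(\log\gamma - \log\log\gamma) \leq
\frac{1 - 3\delta}{1-\delta}\log\gamma + C_\eps.
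$$
As $(1-\delta)^2 > 1 - 3\delta$, this is false for large $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Apply Lemma~\ref{lem:sampling} with $r = \eta k/4$. Since
$\E R \leq \eta k/8$, we have $P(R \leq r) \geq 1/2$. The claim now follows
from Proposition~\ref{prop:three} with $\nu = \|\cdot\|_X$.
\end{proof}

\section{Centrally Symmetric Polytopes}
\label{sec:polytopes}

For even $N \geq 2n$, let $f(n,N,k)$ be the largest number of
$(k-1)$-dimensional faces of a centrally symmetric $n$-polytope with $N$
vertices. Let $f^{\mathrm{cyc}}(n,N,k)$ be the corresponding number for the
cyclic polytope, which equals $\binom{N}{k}$ if $k \leq n/2$. Write $r_-(n,k)$
and $r_+(n,k)$ for the lower and upper limits of $f/f^{\mathrm{cyc}}$ as
$N \to \infty$.

\begin{theorem} \label{thm:polytopes}
\begin{enumerate}
\item[(a)] For all $2 \leq k \leq n$,
$$
f(n,N,k) \leq \big(1 - k^{-n/(k-1)}\big)\frac{N^k}{k!}.
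$$
\item[(b)] There is an absolute constant $c > 0$ such that for
$2 \leq k \leq cn$,
$$
f(n,N,k) \geq \big(1 - k^{-cn/k}\big)\,2^k\binom{N/2}{k}.
$$
In this range, therefore,
$1 - k^{-cn/k} \leq r_-(n,k) \leq r_+(n,k) \leq 1 - k^{-n/(k-1)}$.
\item[(c)] For every $\eps > 0$ there is a $c_\eps > 0$ such that, for all
large $n$ and $(1/3+\eps)n \leq k \leq n$,
$$
e^{-n/2} \leq r_-(n,k) \leq r_+(n,k) \leq e^{-c_\eps n}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu$ be the norm whose unit ball is the polytope, and let the $\xi_i$ be
uniform on its vertices. Every $(k-1)$-dimensional face is determined by $k$
affinely independent vertices, whose sum has norm $k$. Hence the number
$f_{k-1}$ of such faces satisfies
\begin{equation} \label{eqn:faces}
f_{k-1} \leq P(\nu(S_k) = k)\,N^k/k!.
\end{equation}
Part (a) now follows from Proposition~\ref{prop:walk}.

For (b), use Proposition~\ref{prop:design} with $p = N/2$,
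$D = \lfloor n/(C_2k)\rfloor$ and $J$ large. For small $c$, we have $D \geq 46$
and $q_k^*(X) \leq (ek)^{-D/100} \leq k^{-cn/k}$. After a small perturbation,
$X$ has rank $n$. Distinct strictly accessible models give distinct faces of
$P_X$. If $P_X$ has fewer than $N$ vertices, add antipodal pairs of vertices
just beyond opposite facets. This retains all faces of dimension below $n-1$.

For (c), put $m = \lfloor n/2\rfloor$. For $k \leq m$, the upper bound follows
from \eqref{eqn:faces} and Proposition~\ref{prop:three}. For the lower bound,
take the free sum of $m$ centrally symmetric polygons with about $N/m$ vertices
each, and of one segment if $n$ is odd. Any $k$ vertices from different
polygons span a face, so that
$$
r_-(n,k) \geq \frac{m!}{(m-k)!\,m^k} \geq \frac{m!}{m^m} \geq e^{-n/2}.
$$
These arguments apply in particular to $k = m$.

It remains to treat $k > m$. Pulling a vertex does not decrease any face number
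\citep[Section~5.2]{Gruenbaum03}. Antipodal vertices share no facet and can be
pulled together, so the maximum $f(n,N,k)$ is attained by a simplicial
polytope. The $h$-numbers of a simplicial $n$-polytope satisfy
$f_{k-1} = \sum_i\binom{n-i}{k-i}h_i$, $h_i = h_{n-i}$ and
$0 \leq h_i \leq N^i$ \citep{McMullen70}. For $m \leq k \leq n$, this gives
$$
f_{k-1} = a_{n,k}f_{m-1} + O(N^{m-1}),
$$
where $a_{n,k} > 0$ and the implied constant depend only on $n$ and $k$. The
same relation holds for the cyclic polytope, and so
$r_\pm(n,k) = r_\pm(n,m)$.
\end{proof}

\begin{remark}
For $k = 2$, part (a) is the bound $(1 - 2^{-n})N^2/2$ of
\citet{BarvinokNovik08}. For $k = n$, part (c) says that a centrally symmetric
polytope with many vertices has exponentially fewer facets than the upper bound
theorem allows. By \citet{NovikZheng20}, there is no such loss for centrally
symmetric spheres.
\end{remark}

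\section{Conclusion}
\label{sec:conclusion}

We have determined, up to constants, how many observations the best regressor
matrix needs to make a prescribed share of the signed models accessible to the
Lasso. For very many regressors, the optimal share of inaccessible models is
$k^{-\Theta(n/k)}$ when $n/k$ is large, and almost all models are inaccessible
when $k$ is large and $n/k$ stays below $3-\eps$. The same results give the
order of magnitude in the upper bound problem for centrally symmetric polytopes
for faces of dimension below $cn$ and above $(1/3+\eps)n$.

Two questions remain open. We have not optimized the constants in the
construction, and we do not know the exact constant in the exponent of
$k^{-\Theta(n/k)}$. Nor do we know the critical ratio $n/k$ above which most
signed models can be accessible for arbitrarily large $p$. Our results show
that it is finite and at least $3$.

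\end{document}
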